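\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Pbar}{\overline{P}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Div}{div}

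\begin{document}

\title{Multiscaled Lines as Compatible Tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Robotis's theorem that the space $\cA_n$ of multiscaled lines with collision is the augmented wonderful variety $W_n$, and that its forgetful map to the space of scaled curves is Zahariuc's resolution. Both $\cA_n$ and $W_n$ are identified with one incidence variety in a product of projective spaces. The argument also constructs the variety structure on $\cA_n$ and the resolution morphism.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A configuration of $n$ points on the affine line, taken up to translation and with collisions allowed, is a point of the vector space $E=\bA^n/\bG_a$. It degenerates when some of its points drift infinitely far apart, and different compactifications of $E$ record different amounts of information about how this happens.

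Three compactifications concern us. Zahariuc's space $\Pbar_n$ of \emph{scaled curves} \cite{Zah21} parametrizes marked trees of projective lines with a vector field, and is singular for $n\ge4$. The \emph{augmented wonderful variety} $W_n$ \cite{BHMPW} is obtained from the projective completion $\bP(V)$ of $E$ by blowing up linear subspaces at infinity. Zahariuc constructed a resolution $\gamma:W_n\to\Pbar_n$ in \cite{Zah22}. Finally, the space $\cA_n$ of \emph{multiscaled lines with collision}, due to Halpern-Leistner and Robotis \cite{Rob24,HLR25} and modeled on \cite{BCGGM}, parametrizes marked trees of projective lines whose components are arranged in levels and carry differentials. Forgetting part of these data gives a map of sets $\xi:\cA_n\to\Pbar_n$.

We reprove the three theorems of \cite{Rob24}, numbered 3.16, 4.7 and 5.11 there. The first makes $\cA_n$ a variety, and the other two are the main results of that paper.

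\begin{thm*}[\ref{T:space}]
The charts of \cite{Rob24} make $\cA_n$ a smooth projective variety of dimension $n-1$ in which $E$ is open and dense.
\end{thm*}

\begin{thm*}[\ref{T:iso}]
For every $n\ge1$ there is an isomorphism $f:\cA_n\to W_n$ over $\bP(V)$ which matches the boundary strata.
\end{thm*}

\begin{thm*}[\ref{T:res}]
The map $\xi$ is a morphism, and $\gamma\circ f=\xi$.
\end{thm*}

Here is the idea. For a partition $\pi$ of $\{1,\dots,n\}$, let $\bP(V_\pi)$ be the projective completion of the space of configurations in which each block may be translated separately. Let $Y_n\subset\prod_\pi\bP(V_\pi)$ consist of the tuples $(x_\pi)$ that are compatible with the linear projections between the factors. Such a tuple can be read as a multiscaled line. Start at the partition with one block. If the current entry $x_\pi$ is at infinity, pass to the partition into its clusters of coinciding points, and repeat until a finite entry appears. The entries visited are the levels of a multiscaled line, and they determine all the other entries. Hence $\cA_n=Y_n$ as sets. The chart functions on $\cA_n$ turn out to be ratios of homogeneous coordinates on $Y_n$. On the other side, each blowup in the construction of $W_n$ adjoins one factor $\bP(V_\pi)$, so $W_n=Y_n$ too. To identify $\xi$, we write down a degenerating family of curves with one equation for each node.

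\subsection*{Connections to earlier work}

The only earlier proof of the last two theorems that we know is the one in \cite{Rob24}. The later paper \cite{DRZ25} quotes the isomorphism from there, and proves an analogue for multiscale differentials by comparing blowups of $\overline M_{0,n+1}$.

In \cite{Rob24}, the variety $\cA_n$ is glued from charts and shown to be separated and proper by an analysis of nets. A map to $\bP(V)$ is then lifted through the blowups, by an induction that describes the lift on every stratum at every stage. Finally, $\gamma\circ f$ and $\xi$ are compared using the effect of $\gamma$ on dual trees, the continuity of period integrals on $\Pbar_n$, and two further inductions involving maps to $\overline M_{0,k}$. None of these steps is needed here. There is nothing to glue, separatedness and projectivity are automatic, and $f$ and its inverse are explicit. Besides textbook algebraic geometry, we use only the moduli property that defines $\Pbar_n$. About $\gamma$ we use only that it is a morphism extending the identity of $E$.

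The tools have a history. The description of a wonderful model as a closure in a product of projective spaces is due to De Concini and Procesi \cite{DCP95}; see also \cite{Li09}. For augmented wonderful varieties it is the definition in \cite{LLPP}, and \cite{CL26} deduces equivariance from such a description. Thus Proposition~\ref{P:closure} is known, and we prove it so that no work is left in a citation. Compatible systems of \emph{screens} come from Fulton and MacPherson \cite{FM94}. Screens arranged in levels, and the dictionary between level trees and chains of partitions, come from Ulyanov \cite{Uly02}. The closest precedent for \S\ref{S:construct} is \cite[\S10]{PS14}, where Pink and Schieder cover a variety of compatible tuples by charts indexed by flags, for the Drinfeld period domain over a finite field. Our Lemma~\ref{L:extend} is the analogue of their Lemma~10.11. The family in \S\ref{S:res} is the usual plumbing family (cf.\ \cite{BCGGM}), placed in a product of projective lines in the manner of \cite{GHP88}. Zahariuc also obtains $\gamma$ from a family of curves, which he builds by blowing up and stabilizing. Our contribution is the direct identification of $\cA_n$ and its charts with $Y_n$, and the short route to the theorems that results.

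\subsection*{Notation}

We work over $\bC$, and points are closed points. For a vector space $U$, we write $\bP(U)$ for the space of lines in $U$ and $[w]$ for the line spanned by $w\ne0$. Algebraic subsets carry their reduced structure unless we say otherwise.

\section{Preliminaries on partitions and trees}

\subsection{Partitions}

Let $L_n$ be the lattice of partitions of $\{1,\dots,n\}$, where $\rho\le\pi$ means that $\pi$ refines $\rho$. Its least element $\bot$ has one block, and $\rho\wedge\pi$ is the finest common coarsening of $\rho$ and $\pi$.

An \emph{index} is either a pair $ij$ with $1\le i<j\le n$ or the symbol $\infty$. Let $N_\pi$ consist of $\infty$ and the pairs contained in a block of $\pi$. Then $\rho\le\pi$ if and only if $N_\pi\subset N_\rho$.

A \emph{chain} is a sequence $\rho_\bullet=(\bot=\rho_0<\rho_1<\dots<\rho_\ell)$ with $\ell\ge0$. It assigns a \emph{level} to each index $e$ and to each partition $\pi$:
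\[
\lambda(e)=\max\{m:e\in N_{\rho_m}\},\qquad
\lambda(\pi)=\max\{m:\rho_m\le\pi\}=\min_{e\in N_\pi}\lambda(e).
\]
Call $e$ \emph{essential} if $\lambda(e)<\ell$ or $e=\infty$. Since $\infty$ has level $\ell$ and lies in every $N_\pi$,
\begin{equation}\label{E:essential}
\text{$N_\pi$ contains an essential index of level $\lambda(\pi)$.}
\end{equation}

\subsection{Level trees}

A vertex of a rooted tree is \emph{terminal} if it has no children.

\begin{defn}
A \emph{dual level tree} is a finite rooted tree $\Gamma$ in which every nonterminal vertex has at least two children, together with
\begin{enumerate}
\item a surjection $h$ from $\{1,\dots,n\}$ onto the terminal vertices; and
\item a surjection $\lambda$ from the vertices onto $\{0,\dots,\ell\}$ which increases strictly from parent to child and equals $\ell$ on the terminal vertices.
\end{enumerate}
\end{defn}

Let $B_v$ be the set of $i$ such that $h(i)$ is $v$ or a descendant of $v$. On each path from the root to a terminal vertex, take the first vertex $v$ of level at least $m$. The resulting sets $B_v$ form a partition $\rho_m$.

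\begin{lem}\label{L:trees}
The assignment $\Gamma\mapsto\rho_\bullet$ is a bijection from isomorphism classes of dual level trees to chains.
\end{lem}

\begin{proof}
We have $\rho_0=\bot$. For $m<\ell$, one passes from $\rho_m$ to $\rho_{m+1}$ by splitting each $B_v$ with $\lambda(v)=m$ into the sets $B_u$ of its children. So $\rho_\bullet$ is a chain. For the inverse, take one vertex for each set that occurs as a block in a given chain. The children of $B$ are the maximal such sets properly contained in $B$, the level of $B$ is the last $m$ for which it is a block of $\rho_m$, and $h(i)$ is the block of $\rho_\ell$ containing $i$.
\end{proof}

The level of the pair $ij$ is that of the last vertex $v$ with $i,j\in B_v$. To \emph{contract level $m$} of $\Gamma$ is to merge levels $m-1$ and $m$ and collapse the edges between them. This merges the same two levels of pairs, so it deletes $\rho_m$ from the chain. Contractions of $\Gamma$ therefore correspond to subchains of $\rho_\bullet$.

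\subsection{Vector spaces from partitions}

For $\pi\in L_n$ put
\[
V_\pi=\Big(\bigoplus_{B\text{ a block of }\pi}\bC^B/\bG_a\Big)\oplus\bC ,
\]
where $\bG_a$ acts on each $\bC^B$ by diagonal translation. The dual of $V_\pi$ is spanned by the forms $P_e$ with $e\in N_\pi$, where $P_{ij}$ is the $j$th coordinate minus the $i$th and $P_\infty$ is the projection to the last summand. For $\rho\le\pi$ there is a natural surjection $V_\rho\to V_\pi$, which we write as $w\mapsto w|_\pi$. Set $V=V_\bot=E\oplus\bC$. We embed $E$ in $\bP(V)$ by $a\mapsto[(a,1)]$, and in $\prod_\pi\bP(V_\pi)$ by
\begin{equation}\label{E:embed}
a\mapsto\big([(a,1)|_\pi]\big)_{\pi\in L_n}.
\end{equation}

For $w\in V_\rho$ let $Z(w)=\{e\in N_\rho:P_e(w)=0\}$. Coincidence of points within a block is an equivalence relation. Hence
\begin{equation}\label{E:cluster}
\text{if $w\ne0$ and $P_\infty(w)=0$, then $Z(w)=N_\pi$ for a unique $\pi>\rho$.}
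\end{equation}

\section{Multiscaled lines and compatible tuples}

\subsection{Multiscaled lines}

We recall the objects of \cite[\S3.1]{Rob24}, with a level function in place of the equivalent total preorder.

\begin{defn}
A \emph{stable $n$-marked multiscaled line} $\Sigma$ consists of
\begin{enumerate}
\item a connected projective nodal curve of arithmetic genus $0$ with smooth points $p_\infty,p_1,\dots,p_n$, where $p_1,\dots,p_n$ differ from $p_\infty$ but need not be distinct;
\item a level function making the dual graph a dual level tree $\Gamma(\Sigma)$, where the root is the component containing $p_\infty$ and $h(i)$ is the component containing $p_i$; and
\item on each component $\Sigma_v$, a differential $\omega_v$ whose only pole is a double pole at the node joining $v$ to its parent, or at $p_\infty$ if $v$ is the root.
\end{enumerate}
The set $\cA_n$ consists of these objects up to isomorphism and up to multiplying the differentials on any level $m<\ell$ by a common nonzero constant. We write $\fc(\Sigma)$ for the chain of $\Gamma(\Sigma)$.
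\end{defn}

We have $\omega_v=d\zeta_v$ for an isomorphism $\zeta_v:\Sigma_v\to\bP^1$, unique up to adding a constant. For $i\in B_v$, let $\zeta_v(i)\in\bC$ be the value of $\zeta_v$ at $p_i$ if $v$ is terminal, and at the node leading to $p_i$ otherwise. Put
\[
I_\infty=1,\qquad I_{ij}=\zeta_v(j)-\zeta_v(i)\quad\text{for the last vertex $v$ with }i,j\in B_v .
\]
Thus $I_{ij}=0$ if and only if $p_i=p_j$. The \emph{period} $\Pi_{ij}(\Sigma)\in\bP^1$ is $I_{ij}$ if $h(i)=h(j)$ and $\infty$ otherwise. We identify $a\in E$ with the irreducible multiscaled line $(\bP^1,\infty,dz,a_1,\dots,a_n)$.

\begin{defn}
A \emph{screen sequence} is a chain $\rho_\bullet$ with vectors $y_m\in V_{\rho_m}$ such that $Z(y_m)=N_{\rho_{m+1}}$ for $m<\ell$ and $P_\infty(y_\ell)=1$. Each of $y_0,\dots,y_{\ell-1}$ is taken up to a nonzero scalar.
\end{defn}

\begin{lem}\label{L:screens}
There is a bijection from $\cA_n$ to the set of screen sequences. It sends $\Sigma$ to the chain $\fc(\Sigma)$ and the vectors given by
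\begin{equation}\label{E:screens}
P_e(y_m)=\begin{cases}I_e&\text{if }\lambda(e)=m,\\0&\text{if }\lambda(e)>m.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{L:trees} we may fix the tree and its chain. Up to isomorphism, $\Sigma$ is then the collection of configurations $(\zeta_v(i))_i\in\bC^{B_v}/\bG_a$. For terminal $v$ the configuration is arbitrary. For nonterminal $v$ the only condition is that $\zeta_v(i)=\zeta_v(j)$ exactly when $i,j\in B_u$ for some child $u$ of $v$. Let $y_m$ have these configurations on the blocks $B_v$ with $\lambda(v)=m$, and be zero on the other blocks of $\rho_m$. Let its last coordinate be $0$ if $m<\ell$ and $1$ if $m=\ell$. The vectors so obtained are exactly those allowed in a screen sequence, and rescaling the differentials on level $m$ rescales $y_m$.
\end{proof}

\subsection{Constructing the variety}\label{S:construct}

\begin{defn}
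The space of \emph{compatible tuples} is
\[
Y_n=\Big\{(x_\pi)\in\prod_{\pi\in L_n}\bP(V_\pi)\ :\ x_\rho|_\pi\subset x_\pi\text{ whenever }\rho\le\pi\Big\}.
\]
Here the image $x_\rho|_\pi$ of the line $x_\rho$ may be zero. The conditions are given by $2\times2$ minors, so $Y_n$ is closed.
\end{defn}

\begin{lem}\label{L:extend}
Let $\rho_\bullet$ be a chain, and let $w_m\in V_{\rho_m}$, $0\le m\le\ell$, satisfy
\begin{enumerate}
\item[(a)] $w_{m-1}|_{\rho_m}=\tau_mw_m$ for some $\tau_1,\dots,\tau_\ell\in\bC$; and
\item[(b)] $P_e(w_{\lambda(e)})\ne0$ for every essential index $e$.
\end{enumerate}
Then exactly one $x\in Y_n$ has $x_{\rho_m}=[w_m]$ for all $m$. It is given by $x_\pi=[w_{\lambda(\pi)}|_\pi]$.
\end{lem}

\begin{proof}
The vector $w_{\lambda(\pi)}|_\pi$ is nonzero by \eqref{E:essential} and (b), so compatibility forces the formula. Conversely, if $\pi\le\pi'$ have levels $m\le k$, then $w_m|_{\pi'}=\tau_{m+1}\cdots\tau_k\,w_k|_{\pi'}$ by (a). So the formula defines a compatible tuple.
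\end{proof}

A screen sequence satisfies (a) and (b), with all $\tau_m=0$. Let $f(\Sigma)\in Y_n$ be the tuple that extends the screen sequence of $\Sigma$. On $E$, the map $f$ is \eqref{E:embed}.

\begin{prop}\label{P:bijection}
The map $f:\cA_n\to Y_n$ is a bijection.
\end{prop}

\begin{proof}
Let $x\in Y_n$. By Lemmas~\ref{L:screens} and~\ref{L:extend}, we must show that exactly one screen sequence has $[y_m]=x_{\rho_m}$ for all $m$. Begin with $\rho_0=\bot$. Given $\rho_m$, let $y_m$ span $x_{\rho_m}$. If $P_\infty(y_m)\ne0$, the sequence must stop here, and we scale $y_m$ so that $P_\infty(y_m)=1$. Otherwise it must continue, and by \eqref{E:cluster} exactly one $\rho_{m+1}>\rho_m$ satisfies $Z(y_m)=N_{\rho_{m+1}}$. The procedure ends because $L_n$ is finite.
\end{proof}

We now recall the charts of \cite[\S3.2]{Rob24}, in the language of chains. Fix a dual level tree $\Gamma$ with chain $\rho_\bullet$. From now on, levels and essential indices refer to this chain. Choose an index $e_m$ on each level $m$, with $e_\ell=\infty$. Put
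\[
U_\Gamma=\{\Sigma\in\cA_n:\fc(\Sigma)\subset\rho_\bullet\text{ and }I_e(\Sigma)\ne0\text{ for all essential }e\},
\]
and define functions on $U_\Gamma$ by
\[
z_e=\frac{I_e}{I_{e_{\lambda(e)}}},\qquad
t_m=\begin{cases}0&\text{if }\rho_m\in\fc(\Sigma),\\ I_{e_m}/I_{e_{m-1}}&\text{otherwise}\end{cases}\qquad(1\le m\le\ell).
\]
If $A$ is the set of pairs of level less than $\ell$ and $B$ is the set of pairs of level $\ell$, we obtain a map
\[
\psi_\Gamma=(z_{ij},t_m):U_\Gamma\to(\bC^*)^A\times\bC^B\times\bC^\ell .
\]
The sets $U_\Gamma$ cover $\cA_n$, since $\Sigma\in U_{\Gamma(\Sigma)}$.

\begin{thm}\label{T:space}
There is a unique variety structure on $\cA_n$ for which each $U_\Gamma$ is open and each $\psi_\Gamma$ is a closed immersion. For this structure:
\begin{enumerate}
\item $f:\cA_n\to Y_n$ is an isomorphism;
\item $\cA_n$ is smooth and projective of dimension $n-1$, and $E$ is open and dense; and
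\item the periods $\Pi_{ij}:\cA_n\to\bP^1$ are morphisms.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Y_\Gamma\subset Y_n$ be the open set on which $P_e$ is nonzero on the line $x_{\rho_{\lambda(e)}}$ for every essential $e$. For $x\in Y_\Gamma$, let $w_m$ be the generator of $x_{\rho_m}$ with $P_{e_m}(w_m)=1$, and put $\tau_m=P_{e_m}(w_{m-1})$. Compatibility gives $w_{m-1}|_{\rho_m}=\tau_mw_m$, and hence
\begin{equation}\label{E:monomial}
P_e(w_m)=\tau_{m+1}\cdots\tau_{\lambda(e)}\,P_e(w_{\lambda(e)})\qquad(e\in N_{\rho_m}).
\end{equation}

\textbf{Step 1:} $Y_\Gamma$ is open in an affine space $\bA^{n-1}$ having $\tau_1,\dots,\tau_\ell$ among its coordinates.

By the formula in Lemma~\ref{L:extend}, the map $x\mapsto(w,\tau)$ is an isomorphism from $Y_\Gamma$ onto the open subset defined by (b) in
\[
M=\{(w,\tau):w_{m-1}|_{\rho_m}=\tau_mw_m\text{ and }P_{e_m}(w_m)=1\text{ for all }m\}.
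\]
For $m<\ell$, the two members of the pair $e_m$ lie in different blocks of $\rho_{m+1}$. So $P_{e_m}$ is nonzero on the kernel of $V_{\rho_m}\to V_{\rho_{m+1}}$, and we can choose splittings
\[
V_{\rho_m}\cong V_{\rho_{m+1}}\oplus\bC\oplus K_m\quad(m<\ell),\qquad V_{\rho_\ell}\cong\bC\oplus K_\ell ,
\]
in which the projection to $V_{\rho_{m+1}}$ is the natural one and the projection to $\bC$ is $P_{e_m}$. The equations of $M$ leave $\tau$ and the $K_m$-components free, and determine the other components of $w_\ell,w_{\ell-1},\dots,w_0$ in turn. Thus $M\cong\bC^\ell\times\prod_mK_m$, which has dimension $\dim V-1=n-1$.

\textbf{Step 2:} If $f(\Sigma)\in Y_\Gamma$, then $\fc(\Sigma)\subset\rho_\bullet$.

Fix $m$ and apply \eqref{E:monomial}. If $\tau_{m+1},\dots,\tau_\ell$ are all nonzero, then $P_\infty(w_m)\ne0$. Otherwise $Z(w_m)=N_{\rho_k}$ for the least $k>m$ with $\tau_k=0$, because all indices of level less than $k$ are essential. So the procedure in Proposition~\ref{P:bijection}, which computes $\fc(\Sigma)$, never leaves $\rho_\bullet$.

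\textbf{Step 3:} $f(U_\Gamma)=Y_\Gamma$, and under $f$ we have $z_e=P_e(w_{\lambda(e)})$ and $t_m=\tau_m$.

By Step 2 we need only consider $\Sigma$ with $\fc(\Sigma)\subset\rho_\bullet$. Let $y_\bullet$ be its screen sequence, and let $k(m)$ be the number of partitions among $\rho_1,\dots,\rho_m$ that lie in $\fc(\Sigma)$. With respect to $\fc(\Sigma)$, the partition $\rho_m$ and all indices $e$ with $\lambda(e)=m$ have level $k(m)$. Hence $f(\Sigma)_{\rho_m}$ is spanned by $\tilde w_m=y_{k(m)}|_{\rho_m}$, and \eqref{E:screens} gives
\[
P_e(\tilde w_{\lambda(e)})=I_e,\qquad
P_{e_m}(\tilde w_{m-1})=\begin{cases}0&\text{if }\rho_m\in\fc(\Sigma),\\ I_{e_m}&\text{otherwise.}\end{cases}
\]
By the first equation, $f(\Sigma)\in Y_\Gamma$ if and only if $\Sigma\in U_\Gamma$. In that case $w_m=\tilde w_m/I_{e_m}$, and both formulas follow.

\textbf{Step 4:} Conclusion.

Transport the structure of $Y_n$ to $\cA_n$ along $f$. By Steps 1 and 3, $U_\Gamma$ is open and is isomorphic to the affine variety $\{\prod_{e\in A}z_e\ne0\}\subset M$. By \eqref{E:monomial}, its coordinate ring is generated by the $z_{ij}$, the $t_m$, and the $z_e^{-1}$ with $e\in A$. So $\psi_\Gamma$ is a closed immersion. This property prescribes the structure on an open cover, which gives uniqueness.

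Projectivity is clear, and Step 1 gives smoothness and the dimension. The chart of the one-vertex tree is $E$, and $E\cap U_\Gamma=\{t_1\cdots t_\ell\ne0\}$ is dense in $U_\Gamma$ by Step 1. Finally, let $\pi$ be the partition with $N_\pi=\{ij,\infty\}$. Then $P_{ij}/P_\infty$ identifies $\bP(V_\pi)$ with $\bP^1$, and $\Pi_{ij}(\Sigma)=f(\Sigma)_\pi$ by \eqref{E:screens}. This proves (3).
\end{proof}

\section{Comparison with the iterated blowup}

\subsection{The augmented wonderful variety}

Let $H_\pi\subset\bP(V)$ be the linear subspace cut out by the forms $P_e$ with $e\in N_\pi$, and let $\cI_\pi$ be its ideal sheaf. It is the center of the projection $\bP(V)\dashrightarrow\bP(V_\pi)$. It is disjoint from $E$, and its dimension is the number of blocks of $\pi$ minus two. We have $H_\bot=\varnothing$, and $H_\rho\subset H_\pi$ if and only if $\rho\le\pi$. The relations $P_{ik}=P_{ij}+P_{jk}$ give
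\begin{equation}\label{E:sum}
\cI_\rho+\cI_\pi=\cI_{\rho\wedge\pi}.
\end{equation}

\begin{defn}
The variety $W_n$ is obtained from $\bP(V)$ by blowing up the $H_\pi$ of dimension $0$, then the strict transforms of those of dimension $1$, and so on up to dimension $n-2$. For $\pi\ne\bot$, we write $D_\pi$ for the exceptional divisor created by $\pi$ and for its later strict transforms. The last center is a divisor, and is its own exceptional divisor.
\end{defn}

\begin{prop}\label{P:closure}
As a variety over $\bP(V)$, $W_n$ is the closure of $E$ in $\prod_\pi\bP(V_\pi)$. Moreover,
\[
\cI_\pi\cdot\cO_{W_n}=\cO_{W_n}\Big(-\sum_{\bot<\sigma\le\pi}D_\sigma\Big)\qquad\text{for all }\pi\in L_n.
\]
\end{prop}

\begin{proof}
Blow up the centers one at a time, in order of nondecreasing dimension, and let $X$ be an intermediate stage. Call a partition \emph{used} if it is $\bot$ or its center has been blown up. Let $\cJ_\pi$ be $\cO_X$ if $\pi$ is used, and the ideal of the strict transform $\widetilde H_\pi\subset X$ otherwise. An unused $H_\pi$ lies in no used $H_\sigma$, so $\widetilde H_\pi$ is birational to $H_\pi$ and lies in no $D_\sigma$. We show by induction that
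\begin{enumerate}
\item[(i)] $X$ and the unused $\widetilde H_\pi$ are smooth;
\item[(ii)] $\cJ_\rho+\cJ_\pi=\cJ_{\rho\wedge\pi}$ for all $\rho,\pi$;
\item[(iii)] $\cI_\pi\cdot\cO_X=\cJ_\pi\cdot\cO_X(-\sum D_\sigma)$, summed over the used $\sigma$ with $\bot<\sigma\le\pi$; and
\item[(iv)] $X$ is the closure of $E$ in $\prod_{\sigma\text{ used}}\bP(V_\sigma)$.
\end{enumerate}
For $X=\bP(V)$, (ii) is \eqref{E:sum} and the rest is clear.

Let $\sigma$ be the next partition, $X'\to X$ the blowup of $\widetilde H_\sigma$, and $\cJ'_\pi$ the new ideals. If $\pi\not\ge\sigma$, then $\pi\wedge\sigma<\sigma$ is used, so by (ii) $\cJ_\pi$ is the unit ideal near the center. If $\pi\ge\sigma$, then by (ii) $\widetilde H_\pi$ contains the center. Using Lemma~\ref{L:transform} for $\pi>\sigma$, we get (i) for $X'$ and
\[
\cJ_\pi\cdot\cO_{X'}=\begin{cases}\cJ'_\pi\cdot\cO_{X'}(-D_\sigma)&\text{if }\pi\ge\sigma,\\ \cJ'_\pi&\text{otherwise.}\end{cases}
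\]
No earlier exceptional divisor contains the center, so its total and strict transforms agree, and (iii) follows.

It suffices to check (ii) near $D_\sigma$. If $\rho,\pi\ge\sigma$, then $\rho\wedge\pi\ge\sigma$, and we pull back the old identity and cancel $\cO_{X'}(-D_\sigma)$. Otherwise both sides are the unit ideal near $D_\sigma$.

By (iii) on $X$, the base ideal $\cI_\sigma\cdot\cO_X$ of $X\dashrightarrow\bP(V_\sigma)$ is $\cJ_\sigma$ times an invertible ideal. By Lemma~\ref{L:graph}, $X'$ is therefore the closure of $E$ in $X\times\bP(V_\sigma)$. This gives (iv) and completes the induction.

Once all centers of dimension less than $d$ are blown up, those of dimension $d$ are pairwise disjoint by (ii). Blowing them up one at a time is thus the same as blowing them up together. So the last stage is $W_n$, and (iii) and (iv) are the two assertions.
\end{proof}

\subsection{The isomorphism}

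For a chain $\rho_\bullet$, let $S^\circ_{\rho_\bullet}=\{\Sigma\in\cA_n:\fc(\Sigma)=\rho_\bullet\}$. Let $D^\circ_{\rho_\bullet}\subset W_n$ be the set of points that lie on $D_{\rho_1},\dots,D_{\rho_\ell}$ and on no other $D_\pi$.

\begin{thm}\label{T:iso}
For every $n\ge1$ we have $W_n=Y_n$, and $f:\cA_n\to W_n$ is an isomorphism extending the identity of $E$. In particular, $E\hookrightarrow\bP(V)$ extends to $\cA_n$, and $f$ is an isomorphism over $\bP(V)$. Moreover, $f(S^\circ_{\rho_\bullet})=D^\circ_{\rho_\bullet}$ for every chain $\rho_\bullet$.
\end{thm}

\begin{proof}
By Theorem~\ref{T:space} and Proposition~\ref{P:closure}, both $Y_n$ and $W_n$ are the closure of $E$ in $\prod_\pi\bP(V_\pi)$. This proves everything except the last sentence.

On $U_\Gamma$, the map to $\bP(V)$ is $[w_0]$. We have $w_0|_\pi=t_1\cdots t_{\lambda(\pi)}\,w_{\lambda(\pi)}|_\pi$, and $w_{\lambda(\pi)}|_\pi$ vanishes nowhere. So $\cI_\pi$ pulls back to the ideal $(t_1\cdots t_{\lambda(\pi)})$, and Proposition~\ref{P:closure} gives
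\[
\sum_{\bot<\sigma\le\pi}f^*D_\sigma=\sum_{\bot<\rho_m\le\pi}\Div(t_m)\qquad\text{on }U_\Gamma .
\]
By induction on $\pi$, the divisor $f^*D_\pi$ on $U_\Gamma$ is $\Div(t_m)$ if $\pi=\rho_m$, and is zero if $\pi$ is not in the chain. Given $\Sigma$, take $\Gamma=\Gamma(\Sigma)$, so that all $t_m$ vanish at $\Sigma$. We find that $f(\Sigma)\in D_\pi$ if and only if $\pi\in\fc(\Sigma)$.
\end{proof}

\subsection{Equivariance}

The additive group $G=\bG_a^n/\bG_a$ acts on the set $\cA_n$. An element $a$ moves each $p_i$ by $a_i$ in the coordinate $\zeta_{h(i)}$.

\begin{cor}\label{C:action}
The action of $G$ on $\cA_n$ is algebraic.
\end{cor}

\begin{proof}
Let $a$ act on $V_\pi$ by $w\mapsto w+P_\infty(w)\,(a,0)|_\pi$. These linear actions commute with the maps $V_\rho\to V_\pi$, so $G$ acts algebraically on $Y_n$. In a screen sequence, $a$ fixes $y_0,\dots,y_{\ell-1}$ and translates the points of $y_\ell$. So $f$ is equivariant.
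\end{proof}

\section{The forgetful map as a resolution of singularities}\label{S:res}

\subsection{Scaled curves}

A \emph{family of stable scaled curves} over a variety $T$ consists of
\begin{enumerate}
\item a flat proper morphism $C\to T$ whose geometric fibers are connected nodal curves of arithmetic genus $0$;
\item sections $p_\infty,p_1,\dots,p_n$ in the smooth locus of $C\to T$; and
\item a section $\phi$ of $\omega_{C/T}^\vee(-2p_\infty)$ whose image in $\omega_{C/T}^\vee$ vanishes nowhere along $p_1,\dots,p_n$.
\end{enumerate}
Each geometric fiber, rooted at the component containing $p_\infty$, is required to be stable: every terminal component contains one of $p_1,\dots,p_n$, and every other component has at least two children.

\begin{thm}[{\cite[Thm.~1.3]{Zah21}; see also \cite[\S2.1]{Zah22}}]\label{T:Zah}
These families have a fine moduli space $\Pbar_n$, which is a projective variety.
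\end{thm}

The irreducible curves $(\bP^1,\infty,a_1,\dots,a_n,\partial/\partial z)$ form an open copy of $E$ in $\Pbar_n$, and $G$ acts on $\Pbar_n$ by moving the marked points along the flow of $\phi$. The resolution $\gamma:W_n\to\Pbar_n$ of \cite[Thm.~1.2]{Zah22} is a morphism extending the identity of $E$.

For $\Sigma\in\cA_n$, let $\xi(\Sigma)$ be the same marked curve, with $\phi$ equal to the vector field $\partial/\partial\zeta_v$ dual to $\omega_v$ on each terminal component, and equal to zero on the other components. This is the map of \cite[\S5.1]{Rob24}, written with vector fields in place of differentials. It is $G$-equivariant by definition, and it is the identity on $E$.

\begin{thm}\label{T:res}
The map $\xi:\cA_n\to\Pbar_n$ is a morphism, and $\gamma\circ f=\xi$. In particular, $\xi$ is a $G$-equivariant resolution of singularities.
\end{thm}

\subsection{Proof of Theorem~\ref{T:res}}

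\begin{lem}\label{L:arc}
Let $T$ be a smooth curve, $o\in T$ a point, and $g:T\to\cA_n$ a morphism with $g(T\setminus o)\subset E$. Then $\xi\circ g$ is a morphism.
\end{lem}

\begin{proof}
Put $\Sigma=g(o)$ and $\Gamma=\Gamma(\Sigma)$. The claim is clear away from $o$, so we may shrink $T$ and assume that $g(T)\subset U_\Gamma$. Over $T\setminus o$, write $g=(q_1,\dots,q_n)$ with regular functions $q_i$. By Theorem~\ref{T:Zah}, it suffices to extend the family $(\bP^1,\infty,q_1,\dots,q_n,\partial/\partial z)$ across $o$ with fiber $\xi(\Sigma)$.

\textbf{Step 1:} The equations.

The $w_m$ and $t_m$ of Theorem~\ref{T:space} are regular on $T$, and each $t_m$ vanishes exactly at $o$. Scale the differentials of $\Sigma$ so that its screen sequence is $w_\bullet(o)$. Put $\mu(v)=\min B_v$, and normalize the coordinate on $\Sigma_v$ by $\zeta_v(\mu(v))=0$.

For a vertex $v$ of level $m$, let $r_v=P_\infty(w_m)=t_{m+1}\cdots t_\ell$. Over $T\setminus o$ we have $w_m=r_v\cdot(g,1)|_{\rho_m}$ by \eqref{E:embed}. Since $B_v$ is a block of $\rho_m$, it follows that
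\begin{equation}\label{E:limit}
\text{for $i\in B_v$, the function $r_v(q_i-q_{\mu(v)})$ is regular at $o$ with value $\zeta_v(i)$.}
\end{equation}
Accordingly, we define fiber coordinates $\zeta_v=r_v(z-q_{\mu(v)})$ on $(T\setminus o)\times\bP^1$. If $u$ is a child of $v$, then
\[
\zeta_v=a_u+b_u\zeta_u,\qquad a_u=r_v(q_{\mu(u)}-q_{\mu(v)}),\qquad b_u=t_{\lambda(v)+1}\cdots t_{\lambda(u)} .
\]
Here $b_u$ vanishes exactly at $o$. By \eqref{E:limit}, $a_u$ is regular on $T$, and $a_u(o)$ is the position on $\Sigma_v$ of the node joining it to $\Sigma_u$. In particular, the values $a_u(o)$ of distinct children of $v$ are distinct.

Take one copy of $\bP^1$ for each vertex, with coordinate $\zeta_v=\alpha_v/\beta_v$. Let $C\subset T\times\prod_v\bP^1$ be the closed subscheme with one equation for each edge:
\begin{equation}\label{E:plumb}
(\alpha_v-a_u\beta_v)\,\beta_u=b_u\,\alpha_u\beta_v\qquad(u\text{ a child of }v).
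\end{equation}
Over $T\setminus o$ each equation is the graph of an isomorphism between two factors. So there $C$ is $(T\setminus o)\times\bP^1$, embedded by the coordinates $\zeta_v$.

\textbf{Step 2:} $C\to T$ is flat with fiber $\Sigma$ over $o$, and $C$ is normal.

At a point $c\in C$ over $o$, equation \eqref{E:plumb} says that $\zeta_v=a_u(o)$ or $\zeta_u=\infty$. So the set of vertices whose coordinate is finite at $c$ is closed under taking parents and contains no two siblings. It is therefore empty or a path starting at the root. Let $v_c$ be its last vertex, or the root if it is empty.

Let $C_v$ be the line over $o$ on which $\zeta_v$ is arbitrary, the coordinate of each proper ancestor of $v$ is the position of the node leading to $v$, and all other coordinates are $\infty$. These lines lie in $C$, and $c\in C_{v_c}$, so they cover the fiber. Their finite parts are disjoint. If $u$ is a child of $v$, the point $\infty$ of $C_u$ is the point $a_u(o)$ of $C_v$. So the lines $C_v$ meet exactly as the components $\Sigma_v$ do.

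Now solve \eqref{E:plumb} near $c$. If $u$ is on the path, the equation reads $\zeta_v=a_u+b_u\zeta_u$ and eliminates $\zeta_v$. If $u$ is off the path, it reads $\zeta_u^{-1}=b_u/(\zeta_v-a_u)$ and eliminates $\zeta_u$, unless $\zeta_v(c)=a_u(o)$. This exception occurs for at most one edge, and then $v=v_c$. Hence, near $c$, one of the following holds:
\begin{enumerate}
\item[(a)] the coordinate $\zeta_{v_c}$ identifies $C$ with an open subset of $T\times\bP^1$; or
\item[(b)] the functions $x=\zeta_{v_c}-a_u$ and $y=\zeta_u^{-1}$ identify $C$ with an open subset of the surface $\{xy=b_u\}\subset T\times\bA^2$, with $x(c)=y(c)=0$.
\end{enumerate}
In both cases $C$ is flat over $T$ with reduced, at worst nodal fiber. So the fiber over $o$ is $\Sigma$, with its coordinates $\zeta_v$. The surface in (b) is a hypersurface with at most one singular point, so $C$ is normal.

\textbf{Step 3:} The sections and the vector field.

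Let $p_\infty$ be the section on which all coordinates are $\infty$. The sections $z=q_i$ extend across $o$ by properness. By \eqref{E:limit} with $v=h(i)$, the coordinate $\zeta_v$ of the limit point has the finite value $\zeta_v(i)$. As $v$ is terminal, that point is $p_i\in C_v$.

For every $v$ we have $\partial/\partial z=r_v\,\partial/\partial\zeta_v$. By (a), this vector field is regular away from the nodes of $\Sigma$, and vanishes to order at least two along $p_\infty$. The nodes have codimension two in the normal surface $C$, so the field extends to a section $\phi$ of the line bundle $\omega_{C/T}^\vee(-2p_\infty)$. If $v$ is terminal then $r_v=1$, and otherwise $r_v(o)=0$. So $\phi$ restricts to $\partial/\partial\zeta_v$ on the terminal components of $\Sigma$ and to zero on the others. We have built a family of stable scaled curves whose fiber over $o$ is $\xi(\Sigma)$.
\end{proof}

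\begin{proof}[Proof of Theorem~\ref{T:res}]
Let $Q\subset\cA_n\times\Pbar_n$ be the closure of the diagonal copy of $E$. Through any point of $Q\setminus E$ there is an irreducible curve in $Q$ that meets $E$. Normalizing it and deleting finitely many points, we write the given point as $(g(o),g'(o))$ for a morphism $(g,g'):T\to Q$ from a smooth curve which sends $T\setminus o$ into $E$. By Lemma~\ref{L:arc}, $\xi\circ g$ is a morphism. It agrees with $g'$ on $T\setminus o$, and hence at $o$. So $Q$ is contained in the graph of $\xi$.

The projection $Q\to\cA_n$ is therefore injective. It is also proper and birational, and $\cA_n$ is smooth, so it is an isomorphism by Zariski's main theorem. Thus $\xi$ is the morphism $\cA_n\cong Q\to\Pbar_n$. It agrees with $\gamma\circ f$ on the dense open set $E$, and hence everywhere.
\end{proof}

\appendix

\section{Two blowup lemmas}

We record the two standard facts used in Proposition~\ref{P:closure}.

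\begin{lem}\label{L:transform}
Let $Z\subsetneq H\subset X$ be smooth irreducible varieties with $Z$ and $H$ closed in $X$, and let $D$ be the exceptional divisor of $X'=\Bl_ZX$. Then the strict transform $\widetilde H$ is smooth, and $\cI_H\cdot\cO_{X'}=\cI_{\widetilde H}\cdot\cO_{X'}(-D)$.
\end{lem}

\begin{proof}
Near a point of $Z$, choose local coordinates with $\cI_Z=(u_1,\dots,u_c)$ and $\cI_H=(u_1,\dots,u_b)$, where $b<c$. On the chart of $X'$ where $u_k$ defines $D$, we have $\cI_H\cdot\cO_{X'}=u_k\cdot(u_1/u_k,\dots,u_b/u_k)$. The second factor is the unit ideal if $k\le b$, and is generated by coordinates other than $u_k$ if $k>b$. In either case it is the ideal of $\widetilde H$, and $\widetilde H$ is smooth.
\end{proof}

\begin{lem}\label{L:graph}
Let $X$ be an irreducible variety, and let $s_0,\dots,s_r$ be sections of a line bundle $\cL$, not all zero. Suppose that their base ideal $\cI$ is the product of an ideal $\cJ$ and an invertible ideal. Then $\Bl_\cJ X$ is the closure in $X\times\bP^r$ of the graph of $[s_0:\dots:s_r]$.
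\end{lem}

\begin{proof}
Twisting by an invertible sheaf does not change $\Proj$ \cite[II.7.9]{Har77}, so $\Bl_\cJ X=\Proj\bigoplus_d\cI^d\otimes\cL^{\otimes d}$. The surjection $\cO_X^{r+1}\to\cI\otimes\cL$ embeds this scheme as a closed subscheme of $X\times\bP^r$. It is integral, and it coincides with the graph away from the base locus.
\end{proof}

\end{document}
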